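\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\iv}{^{-1}}
\newcommand{\kr}{^\dagger}
\newcommand{\iy}{\infty}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
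\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Toeplitz + Hankel Operators with Closed Range. -- The case of
arbitrary bounded generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The defect numbers and a pseudoinverse of a Fredholm Toeplitz + Hankel
operator can be read off from a factorization introduced by Ehrhardt.
The Fredholm hypothesis forces the Toeplitz symbol to be square and
invertible.

We develop the theory for all bounded measurable matrix symbols, which may
be rectangular and of varying rank. On $H^p$, $1<p<\iy$, the operator
$T(a)+H(b)$ has closed range if and only if it has a pseudoinverse, and this
happens if and only if an associated matrix function admits an asymmetric
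factorization whose middle factor is built from two inner functions. The
factors determine the kernel, the cokernel and a pseudoinverse. The result
extends to weighted spaces and to all finite sums of products of singular
integral operators with flip. We also show that the middle factor cannot
always be taken diagonal, and that the result fails on the intersection of
two weighted Hardy spaces.
\end{abstract}

\section{Introduction}

Let $1<p<\iy$ and $1/p+1/q=1$. We write $L^p$ and $H^p$ for the Lebesgue and
Hardy spaces of the unit circle $\T$ with normalized measure, and $\ovl{H^p}$
for the set of complex conjugates of functions in $H^p$. Subscripts, as in
$H^p_n$ or $L^\iy_{m\times n}$, give the sizes of vectors and matrices and are
often omitted. The groups of invertible square matrices over $L^\iy$ and
$H^\iy$ are denoted by $GL^\iy$ and $GH^\iy$. We identify a function with the
operator of multiplication by it. Pointwise statements hold almost everywhere.

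Let $P$ be the Riesz projection onto $H^p$, let $Q=I-P$, and put
\[
\wt f(t)=f(1/t),\qquad (Jf)(t)=t\iv f(1/t).
\]
Then $J^2=I$, $JPJ=Q$ and $JaJ=\wt a$. A function is \emph{even} if $\wt f=f$
and \emph{odd} if $\wt f=-f$. For $a,b\in L^\iy_{M\times N}$, the Toeplitz and
Hankel operators from $H^p_N$ to $H^p_M$ are
\[
T(a)=PaP,\qquad H(b)=PbJP .
\]
A \emph{pseudoinverse} of a bounded operator or matrix $L$ is a bounded
$L\kr$ with $LL\kr L=L$ and $L\kr LL\kr=L\kr$. If only $LSL=L$ is known, then
$SLS$ is a pseudoinverse. An operator with a pseudoinverse has closed range.
The converse fails for general operators on $H^p$, $p\ne2$, because the kernel
and the range need not be complemented.

By Simonenko's theorem, $T(a)$ is Fredholm precisely when $a$ has a generalized
Wiener--Hopf factorization, and the partial indices give the defect numbers
\cite{LS}. Ehrhardt \cite{E1} found the counterpart for $T(a)+H(b)$ with smooth
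square symbols and invertible $a$. He expressed the defect numbers and a
pseudoinverse through an antisymmetric, or equivalently an asymmetric,
factorization of a matrix function of doubled size. Smoothness was removed by
Basor and Ehrhardt for the scalar operators $T(a)+H(a)$ \cite{BE1,BE2}, and by
Ehrhardt in general \cite{E2}; see the account in \cite[Sect.~2.2]{DS}. These
theorems concern Fredholm operators, so they require $M=N$ and $a\in GL^\iy$.

Less has been published outside this setting. Didenko and Silbermann study
one-sided and generalized invertibility for invertible scalar symbols under the
matching condition $a\wt a=b\wt b$ \cite{DS}. In the absence of the flip,
surjective scalar Toeplitz operators on $H^2$ are described in \cite{HSS}, and
Spitkovsky \cite{Sp} treats infinite defect numbers by means of diagonal middle
factors with infinitely many zeros and poles. Rakowski and Spitkovsky factor
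rectangular symbols \cite{RS1}. They decide normal solvability of the Riemann
problem with a singular coefficient under the assumption that a suitable
factorization exists \cite{RS2}.

Our aim is a theorem which assumes nothing about $a$ and $b$ except
boundedness, and which covers every operator $T(a)+H(b)$ that has a
pseudoinverse at all. We attach to $a,b$ the matrix function $A$ in (\ref{fA})
below. Theorem \ref{tmain} states that the following are equivalent: the range
of $T(a)+H(b)$ on $H^p$ is closed; a pseudoinverse exists; and
\[
A=A_0\,\diag(\Theta_1\iv,\Theta_2)\,A_+ ,
\]
where $\Theta_1,\Theta_2$ are inner, $A_+$ is outer, and the symmetry and
Muckenhoupt conditions of Section \ref{s33} hold. The kernel has dimension
$\deg\Theta_1$ if $a(t)$ is injective almost everywhere, and is infinite
dimensional otherwise. The cokernel is related in the same way to $\Theta_2$
and to the surjectivity of $a(t)$.

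Since $a$ may be singular, the theorem includes pure Hankel operators. For the
same reason it applies, after a dilation, to every finite sum of products of
Toeplitz and Hankel operators, commutators included (Theorem \ref{talg}).
Two natural strengthenings are false. The middle factor cannot always be made
diagonal (Proposition \ref{pdiag}), and weighted $L^p$ spaces cannot be
replaced by general reflexive Banach function spaces (Theorem \ref{tcounter}).
The proof that the factorization exists is not constructive.

Several ideas are borrowed. The asymmetric factorization and the doubling of
the matrix size come from \cite{E1}, and the Muckenhoupt condition on $[-1,1]$
from \cite{BE2}. The removal of the flip by folding the contour goes back to
Karelin \cite{Ka}. Corona data are used to triangularize symbols in
\cite{CRS}. The passage from $L^p$ to weighted $L^2$ estimates, followed by a
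lifting, is the method of Rubio de Francia \cite{RdF} and of Cotlar and Sadosky
\cite{CS}. The selection of a weight by a fixed point theorem follows the
spirit of work by Kislyakov and Rutsky; see, e.g., \cite{Ru}.

\section{Basic properties of Toeplitz + Hankel operators}

Let $\T_+$ be the open upper half circle, and let $L^p_J$ be the space of
vector functions $f\in L^p$ with $Jf=f$. Restriction to $\T_+$ identifies
$L^p_J$ with a vector valued $L^p(\T_+)$. For $A\in L^\iy_{m\times n}$ define
\[
R(A):H^p_n\to L^p_J,\qquad R(A)h=(I+J)Ah .
\]
The map $P:L^p_J\to H^p_m$ is invertible and $PR(A)=T(A)+H(\wt A)$. Thus $R(A)$
is a form of the operator $\mathcal N_I(A)$ of \cite{E1}. If $C$ is bounded and
even and $U\in H^\iy$, then
\[
R(CAU)=C\,R(A)\,U .
\]
The letter $c$ denotes positive constants which may change from line to line.

\begin{lemma}\label{l21}
(a) If $R(A)=0$, then $A=0$.
(b) If $R(A)$ is bounded below, then $A^*A\ge cI$.
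\end{lemma}
\begin{proof}
(a) Applying $R(A)$ to $v$ and $tv$ with constant $v$, we get $A+t\iv\wt A=0$
and $tA+t^{-2}\wt A=0$. Hence $(t-t\iv)A=0$.
(b) The estimate $\|Ah\|_p\ge c\|h\|_p$ passes from $H^p$ to each $t^{-k}H^p$,
and by density to $L^p$.
\end{proof}

Every Toeplitz + Hankel operator reduces to some $R(A)$. Given
$a,b\in L^\iy_{M\times N}$, put
\begin{equation}\label{fA}
W=\begin{pmatrix}0&I_M\\ I_M&0\end{pmatrix},\qquad
E=\begin{cases}I&\text{on }\T_+,\\ W&\text{on }\T\setminus\T_+,\end{cases}
\qquad
A=E\begin{pmatrix}a&0\\ \wt b&I_M\end{pmatrix}.
\end{equation}

\begin{proposition}\label{p22}
The operator $PE:L^p_J\to H^p_{2M}$ has the inverse $(I+J)E$, and
\[
PE\,R(A)=\begin{pmatrix}T(a)+H(b)&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\ T(\wt b)+H(\wt a)&I\end{pmatrix}.
\]
\end{proposition}
\begin{proof}
We have $E^2=I$ and $EJE=WJ$. So $E$ maps $L^p_J$ onto $\{g:WJg=g\}$, and $P$
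maps this space onto $H^p_{2M}$ with the inverse $I+WJ$. Moreover, $PE\,R(A)$
sends $(h,k)$ to $P(I+WJ)(ah,\wt bh+k)$. Since $PJk=0$, the formula follows.
\end{proof}

\section{Factorizations}

\subsection{The usual factorizations and matrix weights}

Let $N^+$ be the Smirnov class of the unit disk $\D$, so that
$N^+\cap L^s=H^s$. A square matrix function is \emph{outer} if it and its
inverse have entries in $N^+$. A matrix function in $H^\iy$ is \emph{inner} if
its values on $\T$ are isometries. For a square inner $\Theta$, let
$\deg\Theta$ be the number of zeros of $\det\Theta$ if this determinant is a
finite Blaschke product, and $\iy$ otherwise. Then
$\dim H^p_n/\Theta H^p_n=\deg\Theta$.

We need the following classical results. For (A)--(D) see \cite{Ni,Pe}, and for
(E) see \cite{LS}.
\begin{itemize}
\item[(A)] A square matrix over $N^+$ with nonzero determinant is a product of
an inner and an outer function, in either order. If $X$ is square and
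$\log\|X^{\pm1}\|\in L^1$, there are outer $O,O'$ such that $XO$ and $O'X$ are
unitary valued (Wiener--Masani). An outer function in $H^2_{n\times n}$ maps
the analytic polynomials onto a dense subset of $H^2_n$.

\item[(B)] Let $\cL\subset L^p_n$ be a closed subspace with $t\cL\subset\cL$,
in which no nonzero element vanishes on a set of positive measure. Then
$\cL=\Psi H^p_k$, where the values of $\Psi$ are $n\times k$ isometries
(Beurling--Lax--Halmos). A closed subspace of $L^p_J$ which is invariant under
all even continuous scalar functions equals $\varpi L^p_J$, where $\varpi$ is
even and its values are orthogonal projections (Wiener).

\item[(C)] If $\Psi\in L^\iy$ and $\|Q\Psi h\|_2\le\|h\|_2$ for $h\in H^2$,
then $\|\Psi-\Psi_+\|_\iy\le1$ for some $\Psi_+\in H^\iy$ (Nehari--Page).

\item[(D)] If $\Psi\in H^\iy_{n\times r}$ and $|\Psi(z)v|\ge c|v|$ for all
$z\in\D$ and $v\in\C^r$, then $\Psi$ forms the first $r$ columns of an element
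of $GH^\iy$ (Carleson--Fuhrmann, Tolokonnikov).

\item[(E)] Let $G\in GL^\iy$. The operator $T(G)$ on $H^p$, or equivalently
$GP+Q$ on $L^p$, is invertible if and only if $G=G_-G_+$ with
$G_-\in\ovl{H^p}$, $G_-\iv\in\ovl{H^q}$, $G_+\in H^q$, $G_+\iv\in H^p$ and
$G_-PG_-\iv$ bounded on $L^p$. In that case $G_-PG_-\iv=GT(G)\iv P$, and one
may take $G_-=G\,T(G)\iv I$ (Simonenko).
\end{itemize}
Here and below, operators act on matrix functions column by column.
Statement (B) is usually given for $p=2$. To pass to other $p$, multiply
elements $f$ by outer functions of modulus $\min(1,c/|f|)$. This shows that
the bounded elements are dense in the subspace and that their $L^2$ closure
contains no further bounded functions.

We write $|\cdot|$ for the Euclidean norm of a vector or matrix and for the
measure of a set, and $\av{f}_\Delta$ for the mean of $f$ over an arc or
interval $\Delta$. For a function $X$ on $\R$, $\T$ or $[-1,1]$ whose values
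are invertible matrices, put
\[
[X]_p^p=\sup_\Delta\frac1{|\Delta|}\int_\Delta\Big(\frac1{|\Delta|}\int_\Delta
|X(x)X\iv(y)|^q\,dy\Big)^{p/q}dx .
\]
Finiteness of $[X]_p$ is the matrix Muckenhoupt condition for $(X^*X)^{p/2}$ in
the form given in \cite{Ro}. It implies $X\in L^p_{\rm loc}$ and
$X\iv\in L^q_{\rm loc}$. For functions with this integrability we have:
\begin{itemize}
\item[(F)] The Hilbert transform (on $\T$, the projection $P$) is bounded in
the norm $\|Xf\|_p$ if and only if $[X]_p<\iy$. Its norm controls $[X]_p$.
\end{itemize}
On $\R$ this is the theorem of Nazarov, Treil and Volberg \cite{NT,V,G}.
Sufficiency on $\T$ and on $[-1,1]$ follows by periodic extension, after one
reflection in the second case. For necessity, compress to $\Delta$ the
commutator of the operator with the independent variable. This bounds the
averaging operators $f\mapsto\chi_\Delta\av{f}_\Delta$ uniformly, and the
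supremum of their norms is comparable to $[X]_p$ \cite{G,Ro}.

Suppose $[Y]_2<\iy$ on $\T$, and put $Y_\Delta=\av{Y^*Y}_\Delta^{1/2}$. Then
$\av{|Y_\Delta Y\iv|^2}_\Delta\le[Y]_2^2$. Moreover, each $|(Y^*)\iv v|^2$ with
$v\neq0$ is a scalar Muckenhoupt weight with constant at most $[Y]_2^2$. By the
reverse H\"older inequality there are $\delta,c>0$, depending only on $n$ and
on a bound for $[Y]_2$, such that
\begin{equation}\label{fRH}
\av{|YY_\Delta\iv|^2}_\Delta=n,\qquad
\av{|Y_\Delta Y\iv|^{2+\delta}}_\Delta\le c .
\end{equation}

\subsection{Canonical asymmetric factorization}

This subsection belongs to the known Fredholm theory \cite{BE1,BE2,E2}. We
prove it in the form needed later.

Regard even functions of $t=e^{i\theta}$ as functions of $x=\cos\theta$, and
put
\[
\tau(x)=(1-x)^{1/(2q)}(1+x)^{-1/(2p)} .
\]
An even square matrix function $X$ is called \emph{admissible} if
$[\tau X]_p<\iy$ on $[-1,1]$. The conditions $\tau X\in L^p[-1,1]$ and
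$(\tau X)\iv\in L^q[-1,1]$ translate into
\begin{equation}\label{fint}
(1-t)X\in L^p,\qquad (1+t)X\iv\in L^q .
\end{equation}

If $Jf=f$, then $\phi=(1+t)f$ is even. When $\phi\in L^1$, let $\phi^c$ be its
conjugate function, which is odd, and define
\[
\Pi f=\frac{\phi+i\phi^c}{2(1+t)}\in N^+ .
\]
Since $(1+t)Jk=((1+t)k)^{\sim}$, we have
\begin{equation}\label{fPi}
(I+J)\Pi f=f,\qquad\text{and}\qquad
\Pi(I+J)k=k\ \text{ if }(1+t)k\in H^1 .
\end{equation}
Thus $\Pi$ extends the restriction of $P$ to $L^p_J$.

\begin{lemma}\label{l31}
An even function $X$ satisfying (\ref{fint}) is admissible if and only if
$X\Pi X\iv$ is bounded from $L^p_J$ to $L^p$.
\end{lemma}
\begin{proof}
For $\phi=(1+t)f$ put $\psi(\cos\theta)=\phi(e^{i\theta})/\sin\theta$,
$0<\theta<\pi$. Then
\[
\frac{\phi^c(e^{i\theta})}{\sin\theta}
=\frac1\pi\int_{-1}^1\frac{\psi(y)}{y-\cos\theta}\,dy,\qquad
\int_0^\pi\Big|\frac{X\phi}{1+t}\Big|^pd\theta
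=2^{-p/2}\int_{-1}^1|\tau X\psi|^p\,dx .
\]
The second identity also holds with $\phi^c$ and $\phi^c/\sin\theta$ in place
of $\phi$ and $\psi$. Now apply (F).
\end{proof}

\begin{proposition}\label{p32}
Let $G\in L^\iy_{n\times n}$ and let $R(G)$ be invertible. Put
\begin{equation}\label{fPhi}
\Phi=I-t\,R(G)\iv(I+J)(t\iv G),\qquad X=(1-t)\iv G\Phi .
\end{equation}
Then $X$ is admissible, and $G=XG_+$ with $G_+$ outer.
\end{proposition}
\begin{proof}
Lemma \ref{l21} gives $G\in GL^\iy$. We have $\Phi\in H^p$, $\Phi(0)=I$ and
$(I+J)(t\iv G\Phi)=0$. The last relation says $(G\Phi)^\sim=-t\iv G\Phi$, so
$X$ is even.

Choose $Y\in L^q_{n\times n}$ with $(R(G)\iv(I+J)f)(0)=\int Yf$ for all
$f\in L^p_n$. Replacing $f$ by $Jf$ shows that $\wt Y=t\iv Y$. Taking $f=Gh$
with $h\in H^p$ shows that $\Psi=YG$ lies in $H^q$ and that $\Psi(0)=I$.
The function $\Psi\Phi\in H^1$ satisfies $(\Psi\Phi)^\sim=-t^{-2}\Psi\Phi$.
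Comparing Fourier coefficients, we find $\Psi\Phi=(1-t^2)I$.

Hence $G_+=\Psi/(1+t)$ is outer, $G=XG_+$, and (\ref{fint}) holds. By
(\ref{fPi}),
\[
X\Pi X\iv R(G)h=X\Pi(I+J)G_+h=Gh,\qquad h\in H^p_n .
\]
So $X\Pi X\iv=GR(G)\iv$ is bounded, and Lemma \ref{l31} applies.
\end{proof}

\subsection{Asymmetric factorization with inner functions}\label{s33}

An \emph{asymmetric factorization} of $A\in L^\iy_{m\times n}$ in $L^p$ is a
representation
\begin{equation}\label{ffac}
A=A_0\Lambda A_+,\qquad \Lambda=\diag(\Theta_1\iv,\Theta_2),
\end{equation}
with the following properties for some $r\in\{0,\dots,n\}$.
\begin{itemize}
\item[(i)] $A_+$ is an $n\times n$ outer function, and $\Theta_1,\Theta_2$ are
square inner functions of sizes $r$ and $n-r$.
\item[(ii)] There is an admissible function $X$ with $X\Lambda A_+\in GL^\iy$.
\item[(iii)] The first $r$ columns of $A_0$ are even. There is an even function
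$A_0\kr$, pointwise a pseudoinverse of $A_0$, such that $XA_0\kr$ is bounded,
$A_0\kr A_0$ is even, and the last $n-r$ rows of $A_0\kr A_0$ are
$(0,\,I_{n-r})$.
\end{itemize}
If $A\in GL^\iy$, then (iii) only says that $A_0$ is even, and one may take
$X=A_0$. For singular $A$, evenness splits into two weaker properties. The
first group of columns of $A_0$ is even but may have varying rank. The second
group has an even left inverse but need not be even.

\section{Singular integral operators which are bounded below}

No flip occurs in this section. We fix $A,B\in L^\iy_{m\times n}$ such that
\[
AP+BQ:L^p_n\to L^p_m
\]
is bounded below, and we construct from it an invertible square system.
Constants depend only on $A$, $B$ and $p$. As in Lemma \ref{l21}, we have
$A^*A\ge cI$ and $B^*B\ge cI$. In particular $A\kr=(A^*A)\iv A^*$ is bounded.
For $p\ne2$ put $\sigma=p/|p-2|$ and $\varepsilon=\sign(p-2)$.

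\begin{lemma}\label{l41}
Let $p\ne2$. There is a constant $K$ with the following property. For each
$g\in L^\sigma$ with $g\ge1$, there are $u\ge g$ with
$\|u\|_\sigma\le2\|g\|_\sigma$ and $C\in L^\iy_{n\times m}$ such that, for
$\omega=u^\varepsilon$,
\begin{equation}\label{fpair}
\|C\|_\iy\le K,\qquad \re(CB)\ge\tfrac12I,\qquad \omega CA\in H^1 .
\end{equation}
If $p=2$, then (\ref{fpair}) can be achieved with $\omega=1$.
\end{lemma}
\begin{proof}
We first find $\omega$ such that
\begin{equation}\label{fw}
\int|Qf|^2\omega\le K_1\int|APf+BQf|^2\omega
\end{equation}
for all trigonometric polynomials $f$. For $p=2$ take $\omega=1$.

Let $p\neq2$. For a finite family $(f_j)$ put $\xi=\sum|Qf_j|^2$ and
$\eta=\sum|APf_j+BQf_j|^2$. Khintchine's inequality gives
$\|\xi\|_{p/2}\le K_0\|\eta\|_{p/2}$. Take $u=g+u_0$ with
$\|u_0\|_\sigma=\|g\|_\sigma$, where $u_0$ is proportional to $\eta^{p/2-1}$ if
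$p>2$ and to $\xi^{1-p/2}$ if $p<2$. (If $\xi=0$, take $u=g$.) H\"older's
inequality gives, respectively,
\[
\int\xi u\le2\|g\|_\sigma\|\xi\|_{p/2}\le2K_0\int\eta u,\qquad
\int\frac\xi u\le\frac{\|\xi\|_{p/2}}{\|g\|_\sigma}\le2K_0\int\frac\eta u .
\]
The set $\{u^\varepsilon:u\ge g,\ \|u\|_\sigma\le2\|g\|_\sigma\}$ is convex,
closed and bounded in $L^\sigma$, hence weakly compact. The functionals
$\omega\mapsto\int(\xi-2K_0\eta)\omega$ form a convex cone, and each is
nonpositive somewhere on this set. By the minimax theorem they are all
nonpositive at one point. This proves (\ref{fw}).

Enlarge $K_1$ so that $K_1B^*B\ge2I$. By (A), there are outer functions
$\alpha$ and $\beta^*$ in $H^2$ with
\[
\alpha^*\alpha=K_1\omega A^*A,\qquad \beta^*\beta=\omega(K_1B^*B-I).
\]
Define $\Psi$ by $\beta^*\Psi\alpha=K_1\omega B^*A$. Then $\|\Psi\|_\iy\le c$,
and (\ref{fw}) reads
\[
\|\alpha Pf\|_2^2+\|\beta Qf\|_2^2
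+2\re\int\langle\Psi\alpha Pf,\beta Qf\rangle\ge0 .
\]
By density, $Q\Psi$ is a contraction on $H^2$. Take $\Psi_+$ from (C) and put
$F=\beta^*\Psi_+\alpha\in H^1$. Then $|F|\le c\,\omega$. The inequality
$\|\Psi-\Psi_+\|_\iy\le1$ yields, pointwise,
\[
|v|^2+2\re\langle\omega\iv Fv',v\rangle\le K_1|Av'+Bv|^2,\qquad v,v'\in\C^n .
\]
Set $C=\omega\iv FA\kr+\frac12K_1B^*(I-AA\kr)$. Then $\omega CA=F$, and the
choice $v'=-A\kr Bv$ gives $2\re\langle CBv,v\rangle\ge|v|^2$.
\end{proof}

With a pair $(\omega,C)$ satisfying (\ref{fpair}) and $\log\omega\in L^1$ we
associate functions $Y$, $X$ and $C'$ as follows. The function $G=(CB)\iv$ has
norm at most $2$ and $\re G\ge cI$. Hence $T(G)$ is invertible on $H^2$, with a
uniform bound for the inverse. Let $G=YG_+$ with $Y=G\,T(G)\iv I$ be the
factorization in (E). The mean of $Y$ is $I$, so $Y_\T\ge I$. From (E), (F) and
(\ref{fRH}) we obtain
\begin{equation}\label{fY}
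\|Y\|_2+[Y]_2+\|Y\iv\|_{2+\delta}\le c .
\end{equation}
Let $o$ be a scalar outer function with $|o|^2=\omega$, and put $X=Y/\bar o$
and $C'=GC$. Then
\begin{equation}\label{fX}
C'B=I,\qquad X\iv C'A=o\iv G_+\,\omega CA\in N^+ .
\end{equation}

We want to choose the pair so that $[X]_p<\iy$, and we first do this for
finitely many arcs. Let $\cD_1$ be the system of dyadic arcs, and let $\cD_2$
be its rotation by $2\pi/3$. Every arc lies in an arc of $\cD_1\cup\cD_2$ of
comparable length \cite{M}. Let $\cF_k$ consist of the arcs in
$\cD_1\cup\cD_2$ of measure at least $2^{-k}$, and let $\E_k$ be the
conditional expectation with respect to the finite algebra they generate.

\begin{lemma}\label{l42}
Let $p\ne2$ and $k\ge1$. There is a pair satisfying (\ref{fpair}), with
$u=\omega^\varepsilon\ge1$ and $\|u\|_\sigma\le8$, whose function $X$ has the
following property. For each $\Delta\in\cF_k$ there is a constant invertible
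matrix $\Gamma$ such that
\begin{equation}\label{floc}
\big\langle(\E_k|X\Gamma\iv|)^p\big\rangle_\Delta^{1/p}\,
\big\langle(\E_k|\Gamma X\iv|)^q\big\rangle_\Delta^{1/q}\le c ,
\end{equation}
where $c$ is independent of $k$ and $\Delta$.
\end{lemma}
\begin{proof}
\emph{A continuous family of pairs.} The set
\[
\cG=\Big\{\gamma:\ \E_k\gamma=\gamma,\ \gamma\ge1,\ \int\gamma=2\Big\}
\]
is convex, compact and finite dimensional. Cover it by finitely many relatively
open sets $\{\gamma:\gamma<2\gamma_i\}$ with $\gamma_i\in\cG$, and let
$(\lambda_i)$ be a subordinate partition of unity. Lemma \ref{l41}, applied to
$g=(2\gamma_i)^{1/\sigma}$, gives pairs $(\omega_i,C_i)$. For $\gamma\in\cG$
put
\[
\omega=\sum\lambda_i(\gamma)\omega_i,\qquad
C=\omega\iv\sum\lambda_i(\gamma)\omega_iC_i,\qquad u=\omega^\varepsilon .
\]
By convexity, (\ref{fpair}) holds, $u^\sigma\ge\gamma$ and $\|u\|_\sigma\le8$.

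By dominated convergence, $u\in L^\sigma$ depends continuously on $\gamma$, and
$T(G)$ is strongly continuous in $\gamma$. The inverses $T(G)\iv$ are uniformly
bounded, so they are strongly continuous too. Hence $Y\in L^2$ depends
continuously on $\gamma$. So does $Y\iv\in L^2$, by the bound (\ref{fY}).

Condition (\ref{floc}) is unchanged if $X,\Gamma,p$ are replaced by
$(X^*)\iv,(\Gamma^*)\iv,q$. If $p<2$, we make this replacement and also replace
$Y$ by $(Y^*)\iv$. This preserves $\sigma$ and $[Y]_2$. In the rest of the
proof, therefore, $p>2$ and $X$ equals $u^{-1/2}Y$ up to a unimodular scalar
factor.

\emph{The fixed point.} Define $s$ by $1/q=1/(2+\delta)+1/(2s)$. Since
$1/q=1/2+1/(2\sigma)$, we have $0<s<\sigma$. For $\Delta\in\cF_k$ put
\[
\phi_\Delta=\frac1n\chi_\Delta\,\E_k|YY_\Delta\iv|^2,\qquad
\mu_\Delta=\big\langle(\phi_\Delta\gamma^{-1/\sigma})^{p/2}
\big\rangle_\Delta^{2/p}\,\av{u^s}_\Delta^{1/s},\qquad
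\mu=\max_\Delta\mu_\Delta .
\]
Note that $\av{\phi_\Delta}_\Delta=1$. From $u^\sigma\ge\gamma$, H\"older's
inequality and (\ref{fRH}) we get
\[
(\E_k|XY_\Delta\iv|)^2\le n\phi_\Delta\gamma^{-1/\sigma}\ \text{ on }\Delta,
\qquad
\av{|Y_\Delta X\iv|^q}_\Delta^{2/q}\le c\,\av{u^s}_\Delta^{1/s}.
\]
So the left side of (\ref{floc}), with $\Gamma=Y_\Delta$, is at most
$c\mu^{1/2}$. It suffices to find $\gamma$ with $\mu\le c$.

Let the numbers $d_\Delta$ be proportional to $\max(\mu_\Delta-\mu/2,0)$ and
normalized by $\sum d_\Delta|\Delta|=1$. The map
$\gamma\mapsto1+\sum d_\Delta\phi_\Delta$ sends $\cG$ continuously into itself.
By Brouwer's theorem we can fix $\gamma$ such that
\begin{equation}\label{ffix}
\gamma=1+\sum_{\Delta\in\cF_k}d_\Delta\phi_\Delta .
\end{equation}

\emph{The estimate at the fixed point.} By (\ref{fRH}) there is a constant
$\kappa$ such that each set
\[
\Delta^\circ=\{x\in\Delta:\ |Y(x)Y_\Delta\iv|\le\kappa,\
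|Y_\Delta Y\iv(x)|\le\kappa\}
\]
has measure at least $|\Delta|/2$. For $j=1,2$ put
\[
\nu_j=\sum_{\Delta\in\cF_k\cap\cD_j}d_\Delta\chi_{\Delta^\circ},
\qquad\text{so that}\qquad \int(\nu_1+\nu_2)\ge\frac12 .
\]
Fix $j$ and a point $x$ with $\nu_j(x)>0$. Let $\Delta$ be the smallest arc
which contributes a positive term to $\nu_j(x)$. Every contributing arc
$\Delta'$ contains $\Delta$ and satisfies
\[
|Y_{\Delta'}Y_\Delta\iv|\le|Y_{\Delta'}Y\iv(x)|\,|Y(x)Y_\Delta\iv|\le\kappa^2 .
\]
Thus $\phi_\Delta\le\kappa^4\phi_{\Delta'}$, and (\ref{ffix}) gives
$\gamma\ge\kappa^{-4}\nu_j(x)\phi_\Delta$ on all of $\Delta$. Now use
$d_\Delta>0$, $(1-1/\sigma)p/2=1$ and $\av{\phi_\Delta}_\Delta=1$. With the
Hardy--Littlewood maximal operator $\mathcal M$ we obtain
\[
\frac\mu2\le\mu_\Delta\le
\Big(\frac{\kappa^4}{\nu_j(x)}\Big)^{1/\sigma}\big(\mathcal M(u^s)(x)\big)^{1/s}.
\]
Therefore $\nu_j\le\kappa^4(2/\mu)^\sigma(\mathcal M(u^s))^{\sigma/s}$. Since
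$\sigma/s>1$, integration and the maximal theorem give
$1/2\le c\mu^{-\sigma}\|u\|_\sigma^\sigma$. Hence $\mu\le c$.
\end{proof}

\begin{proposition}\label{p43}
There are $C\in L^\iy_{n\times m}$ and an $n\times n$ function $X$ such that
\[
X^{\pm1}\in\ovl{H^1},\qquad [X]_p<\iy,\qquad CB=I,\qquad X\iv CA\in H^1 .
\]
\end{proposition}
\begin{proof}
For $p=2$ this follows from (\ref{fY}) and (\ref{fX}) with $\omega=1$.
Otherwise let $X_k,C'_k$ come from Lemma \ref{l42}, and put $Z_k=X_k\iv C_k'$
and $p_0=\min(p,q)$. We have $\omega^{\pm1}\le u$ and
$1/p_0=1/2+1/(2\sigma)$. So $X_k$ and $X_k\iv$ are bounded in $\ovl{H^{p_0}}$,
and $Z_k$ is bounded in $L^{p_0}$.

Pass to a subsequence along which all three converge weakly. Let $X$ and $Z$ be
the limits of $X_k$ and $Z_k$. Weak convergence in $\ovl{H^{p_0}}$ implies
pointwise convergence of the analytic extensions to the exterior of the disk,
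so $X_k\iv$ tends to $X\iv$. By (\ref{fX}), $ZB=X\iv$ and $ZA\in H^1$.

Fix $j$ and $\Delta\in\cF_j$. For $k\ge j$, (\ref{floc}) and Jensen's
inequality give $|\av{X_k}_\Delta\av{Z_k}_\Delta|\le c$ and
\[
\frac1{|\Delta|}\int_\Delta\Big(\frac1{|\Delta|}\int_\Delta
\big|(\E_jX_k)(x)\,(\E_j(X_k\iv))(y)\big|^q\,dy\Big)^{p/q}dx\le c .
\]
Both estimates survive the limit $k\to\iy$, because $\E_j$ has finite rank.
Shrinking $\Delta$ in the first shows that $C=XZ$ is bounded. Letting $j\to\iy$
in the second and using Fatou's lemma shows that $[X]_p<\iy$.
\end{proof}

\begin{theorem}\label{t44}
Let $A,B\in L^\iy_{m\times n}$, and let $AP+BQ$ be bounded below on $L^p_n$.
Then there are an $n\times n$ inner function $\Theta$ and
$C\in L^\iy_{n\times m}$ with $CB\in GL^\iy$ such that $CA\Theta\iv P+CBQ$ is
invertible on $L^p_n$.
\end{theorem}
\begin{proof}
Let $X$ and $C_0$ be given by Proposition \ref{p43}. Choose an outer $O$ for
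which $U=XO$ is unitary valued. By (E) and (F), $UP+Q$ is invertible. The
function $F=U\iv C_0A$ is bounded and belongs to $N^+$, so $F\in H^\iy$.

We perturb $F$ so that it becomes invertible on $\T$; for the scalar version of
this device see \cite{La}. Let $\eta>0$. For each $t$, one of the numbers
$j\eta/(n+1)$, $1\le j\le n+1$, has distance at least $\eta/(2n+2)$ from the
moduli of all eigenvalues of $F(t)$. Let $g$ be a scalar outer function whose
modulus at $t$ is the least such number. Then $|g|\le\eta$ and
$|\det(F+gI)|\ge(\eta/(2n+2))^n$ on $\T$. By (A), $F+gI=F_o\Theta$ with
$F_o\in GH^\iy$ and $\Theta$ inner.

Put $C=C_0+gUA\kr$. Then $CA=UF_o\Theta$ and $\|CB-I\|_\iy\le c\eta$. Finally,
\[
CA\Theta\iv P+CBQ=(UP+CBQ)(F_oP+Q),
\]
and both factors are invertible if $\eta$ is small.
\end{proof}

\section{Further properties of the operators $R(A)$}

We first split an operator $R(A)$ with closed range into a surjective part and
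a part which is bounded below. Then we treat the two parts in turn. Blocks of
size zero are to be omitted.

\begin{proposition}\label{p51}
Let $A\in L^\iy_{m\times n}$, and let $R(A)$ have closed range. Then there are
$U\in GH^\iy$, an even function $\varpi$ whose values are orthogonal
projections, and a splitting $AU=(A_1,A_2)$ into $r$ and $n-r$ columns such
that $\varpi A_1=A_1$, $\im R(A_1)=\varpi L^p_J$, and $R((I-\varpi)A_2)$ is
bounded below.
\end{proposition}
\begin{proof}
Write $R=R(A)$. Take a largest family $h_1,\dots,h_r\in\ker R$ with
$h_1\wedge\dots\wedge h_r\not\equiv0$, and a point $z_0\in(0,1)$ at which this
product does not vanish. The closed subspace
\[
\cL=\{h\in H^p_n:\ h\wedge h_1\wedge\dots\wedge h_r\equiv0\}
\]
contains $\ker R$. Hence $R\cL$ is closed and
\begin{equation}\label{fdist}
\dist(h,\cL)\le c\,\dist(Rh,R\cL),\qquad h\in H^p_n .
\end{equation}

Let $\psi(t)=(t+t\iv-z_0-z_0\iv)\iv$. Given $h\in\cL$, choose a linear
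combination $h_0$ of the $h_j$ with $h_0(z_0)=h(z_0)$. Then
$\psi(h-h_0)\in\cL$ and $R(\psi(h-h_0))=\psi Rh$. So $R\cL$ is invariant under
$\psi$. The polynomials in $\psi$ are dense in the even continuous functions.
By (B), $R\cL=\varpi L^p_J$ and $\cL=\Psi H^p_r$ with $\Psi$ inner.
Lemma \ref{l21}(a) gives $(I-\varpi)A\Psi=0$, and (\ref{fdist}) becomes
\begin{equation}\label{fdist2}
\dist(h,\cL)\le c\,\|(I-\varpi)Rh\|_p\le c'\,\|(I-\Psi\Psi^*)h\|_p .
\end{equation}

Apply this to $h=(\Psi-\Psi(z))v/(t-z)$, where $z\in\D$ and $v\in\C^r$. Put
$\ell=\|(t-z)\iv\|_p$. The right side is at most $c'\ell|\Psi(z)v|$. Since
$v/(t-z)\in QL^p$, the left side is at least
\[
\dist\big(v/(t-z),H^p_r\big)-\ell|\Psi(z)v|
\ \ge\ \ell\big(\|Q\|\iv|v|-|\Psi(z)v|\big).
\]
Thus $|\Psi(z)v|\ge c|v|$, and (D) provides $U=(\Psi,\Psi')\in GH^\iy$. The
assertions about $A_1=A\Psi$ have been proved. The one about $A_2=A\Psi'$
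follows from (\ref{fdist2}), because $\|h\|_p\le c\,\dist(\Psi'h,\cL)$ for
$h\in H^p_{n-r}$.
\end{proof}

\begin{proposition}\label{p52}
Let $A\in L^\iy_{m\times n}$, and let $R(A)$ be bounded below. Then
$CA=G\theta$, where $C\in L^\iy_{n\times m}$ is even, $\theta$ is an
$n\times n$ inner function, and $R(G)$ is invertible.
\end{proposition}
\begin{proof}
Let $\D_+$ be the upper half disk, and let $E^p$ be its $\C^n$-valued Smirnov
space, that is, the closure of the polynomials in $L^p(\partial\D_+)$
\cite[Ch.~10]{Du}. We consider pairs $(f_+,f_-)\in E^p\times\ovl{E^p}$ and use
two facts.

First, $h\mapsto(h(z),h(\bar z))$ is an isomorphism of $H^p_n$ onto the space
of pairs with $f_+=f_-$ on $(-1,1)$. It is bounded by the Fej\'er--Riesz
inequality. It is onto because, for such a pair, the function $h$ given by
\begin{equation}\label{fglue}
h(t)=f_+(t),\quad h(\bar t)=f_-(t),\qquad t\in\T_+,
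\end{equation}
satisfies $\int_\T h(t)t^j\,dt=0$ for $j\ge0$, by Cauchy's theorem in the two
half disks.

Second, each $\phi\in L^p(-1,1)$ equals $f_+-f_-$ on $(-1,1)$ for a pair of
norm at most $c\|\phi\|_p$. Indeed, take $(F(z),F(\bar z))$, where $F$ is the
Cauchy integral of $\phi$, and recall that arc length on $\T_+$ is a Carleson
measure in the upper half plane.

By Lemma \ref{l21}, $m\ge n$. Let $\iota:\C^n\to\C^m$ be the inclusion, and
define
\[
\cR(f_+,f_-)=\begin{cases}Af_++t\iv\wt Af_-&\text{on }\T_+,\\
\iota(f_+-f_-)&\text{on }(-1,1).\end{cases}
\]
On the pair coming from $h\in H^p_n$, this is $R(A)h$ on $\T_+$ and zero on
$(-1,1)$. The two facts therefore show that $\cR$ is bounded below.

Let $\varphi:\D\to\D_+$ be conformal. Compose with $\varphi$ and multiply by
$(\varphi')^{1/p}$, $t\iv\ovl{(\varphi')^{1/p}}$ and $|\varphi'|^{1/p}$,
respectively. This identifies $E^p$, $\ovl{E^p}$ and $L^p(\partial\D_+)$ with
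$H^p$, $QL^p$ and $L^p$. The coefficients of $\cR$ only acquire unimodular
scalar factors, so Theorem \ref{t44} applies. We obtain a bounded function $C$
on $\partial\D_+$ and an inner function $\Theta$ in $\D_+$ such that
\[
C\cR:\Theta\iv E^p\times\ovl{E^p}\to L^p_n(\partial\D_+)
\]
is invertible, and such that the matrix $C\iota$ is invertible on $(-1,1)$.
Consequently the pairs in this larger space with $f_+=f_-$ on $(-1,1)$ are
mapped isomorphically onto $L^p_n(\T_+)$.

Let $\cL\subset L^p_n$ consist of the functions (\ref{fglue}) formed from these
pairs, and extend $C$ from $\T_+$ to an even function. Then $\cL$ is closed and
$(I+J)CA:\cL\to L^p_J$ is invertible. Also $t\cL\subset\cL$ and
$H^p_n\subset\cL$. If an element of $\cL$ vanishes on a set of positive
measure, then one of $f_+,f_-$ is zero. The other then vanishes on $(-1,1)$ and
is zero as well. By (B), $\cL=\Psi H^p_k$. The inclusion $H^p_n\subset\cL$
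forces $k=n$ and makes $\theta=\Psi\iv$ inner. Take $G=CA\theta\iv$.
\end{proof}

\begin{proposition}\label{p53}
Let $A_1$ and $\varpi$ be as in Proposition \ref{p51}. Then
$A_1=C_1G\theta\iv$, where $\theta$ is an $r\times r$ inner function,
$G\in GL^\iy$, $R(G)$ is invertible, and $C_1$ is bounded and even. The
pointwise Moore--Penrose inverse $C_1\kr$ is bounded.
\end{proposition}
\begin{proof}
Define $Z\in L^\iy_{r\times2r}$ by requiring that, for $t\in\T_+$,
\[
\begin{pmatrix}Z(t)\\ tZ(\bar t)\end{pmatrix}
\]
be the orthogonal projection onto the kernel of the matrix
$(A_1(t),\,\bar tA_1(\bar t))$. Then $A_1Z$ is odd, and
$ZL^p_J=\{f\in L^p_r:(I+J)A_1f=0\}$. For every $f\in L^p_r$ we have
$(I+J)A_1f\in\varpi L^p_J=\im R(A_1)$. Hence $L^p_r=H^p_r+ZL^p_J$, which means
that $QZ:L^p_J\to QL^p_r$ is onto.

Identify the dual spaces of $L^p_J$ and $QL^p$ with $L^q_J$ and $JH^q$. The
adjoint of $QZ$ is then $Jh\mapsto\frac12R(\wt Z^*)h$. So $R(\wt Z^*)$ is
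bounded below on $H^q_r$. Proposition \ref{p52} gives a bounded even $C$ and an
inner $\vartheta$ such that $R(C\wt Z^*\vartheta\iv)$ is invertible on $H^q_r$.

The function $\theta=\wt\vartheta^{\,*}$ is inner. Put $F=\theta\iv ZC^*$, so
that $\wt F^*=C\wt Z^*\vartheta\iv$. Then $F\in GL^\iy$ by Lemma \ref{l21}, and
the same duality shows that $L^p_r=H^p_r\dotplus FL^p_J$. Let
$\varsigma(t)=\sign\operatorname{Im}t$ and $G=\varsigma F\iv$. Since
$\varsigma L^p_J=\ker(I+J)$, we get $L^p_r=GH^p_r\dotplus\ker(I+J)$. Thus
$R(G)$ is invertible.

The function $C_1=A_1\theta G\iv=\varsigma A_1ZC^*$ is even. The operator
$R(G\theta\iv)$ is onto, so $C_1L^p_J=\im R(A_1)$ is closed. Therefore the
nonzero singular values of $C_1$ are bounded away from zero.
\end{proof}

We can now prove the factorization theorem for $R(A)$. Given a factorization
(\ref{ffac}), put $B=X\Lambda A_+$. By (A) and (\ref{fint}) there are outer
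functions $O_0,O$ such that
\[
V_0=XO_0\qquad\text{and}\qquad V=X\diag(I_r,\Theta_2)\,O
\]
are unitary valued.

\begin{theorem}\label{t54}
Let $A\in L^\iy_{m\times n}$. The operator $R(A)$ has closed range on $H^p_n$
if and only if $A$ admits an asymmetric factorization in $L^p$. For any such
factorization, the operator
\begin{equation}\label{fS}
S=B\iv VPV\iv X\,\Pi A_0\kr
\end{equation}
is bounded from $L^p_J$ to $H^p_n$ and satisfies $R(A)SR(A)=R(A)$. Moreover,
\begin{align}
\ker R(A)&\cong\big(H^p_n/B\iv VH^p_n\big)\oplus\{g\in L^p_J:A_0X\iv g=0\},
\label{fker}\\
\coker R(A)&\cong\big(H^p_n/V_0\iv VH^p_n\big)\oplus\{g\in L^p_J:A_0\kr g=0\}.
\label{fcok}
\end{align}
The first summands have dimensions $\deg\Theta_1$ and $\deg\Theta_2$. The
second summands vanish if $\rank A=n$, respectively $\rank A=m$, almost
everywhere. Otherwise they are infinite dimensional.
\end{theorem}
\begin{proof}
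\emph{Necessity.} Take $AU=(A_1,A_2)$ from Proposition \ref{p51}, and write
$A_1=C_1G_1\theta_1\iv$ by Proposition \ref{p53}. Proposition \ref{p52},
applied to $(I-\varpi)A_2$, gives a bounded even $C_2$ with $C_2A_1=0$ and
$C_2A_2=G_2\theta_2$. Here $R(G_1)$ and $R(G_2)$ are invertible. Put
\[
G=\begin{pmatrix}G_1&C_1\kr A_2\theta_2\iv\\0&G_2\end{pmatrix},\quad
B=G\begin{pmatrix}\theta_1\iv&0\\0&\theta_2\end{pmatrix}U\iv,\quad
D=\begin{pmatrix}C_1\kr\\ C_2\end{pmatrix},\quad Z=AB\iv .
\]
Direct multiplication gives $DA=\diag(C_1\kr C_1,I)B$, that is,
$DZ=\diag(C_1\kr C_1,I)$. The first $r$ columns of $Z$ form $C_1$. It follows
that $ZDZ=Z$ and $DZD=D$.

The operator $R(G)$ is block upper triangular with invertible diagonal blocks.
Proposition \ref{p32} gives $G=XG_+$. By (\ref{fPhi}), both $X$ and $G_+$ are
block upper triangular. Denote the blocks of $G_+$ by $O_1,O_{12},O_2$, and
note that $O_1,O_2$ are outer. Apply (A) to $\theta_1O_1\iv$ and to
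$O_2\theta_2$. We get
\[
O_1\theta_1\iv=\Theta_1\iv O_1',\qquad O_2\theta_2=\Theta_2O_2'
\]
with inner $\Theta_j$ and outer $O_j'$. Therefore $B=X\Lambda A_+$, where
\[
A_+=\begin{pmatrix}O_1'&\Theta_1O_{12}\theta_2\\0&O_2'\end{pmatrix}U\iv
\]
is outer. Put $A_0=ZX$ and $A_0\kr=X\iv D$. Then $A=A_0\Lambda A_+$, and (i)
and (ii) hold. Condition (iii) holds because $C_1$, $D$ and $X$ are even and
$X$ is block upper triangular.

\emph{Sufficiency.} Let a factorization be given. In the space of vector
functions $k$ with finite norm $\|Xk\|_p$, let $\cK$ be the subspace of those
in $\Lambda N^+$, and let $\cH$ be the subspace of those in $N^+$. Since
$N^+\cap L^p=H^p$,
\begin{equation}\label{fKH}
X\cK=BH^p_n,\qquad X\cH=V_0H^p_n,\qquad X(\cK\cap\cH)=VH^p_n .
\end{equation}
Define $\wh Rk=(I+J)A_0k$ and $\wh Sf=\Pi A_0\kr f$. The operator $\wh R$ is
bounded because $A_0X\iv=AB\iv$. The operator $\wh S:L^p_J\to\cH$ is bounded by
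Lemma \ref{l31} and (iii). The substitution $k=\Lambda A_+h$ identifies $R(A)$
with the restriction of $\wh R$ to $\cK$.

Let $k''$ denote the last $n-r$ components of $k$, and put $e=A_0\kr A_0$.
By (iii),
\begin{equation}\label{fid}
A_0\kr\wh Rk=e(I+J)k,\qquad\text{and}\qquad
\wh Rk=A_0(I+J)k\ \text{ if }k''=0 .
\end{equation}
If $k$ belongs to $\cK$ or to $\cH$, then $(1+t)k''\in H^1$ by (\ref{fint}).
We claim that for such $k$
\begin{equation}\label{fRSR}
(\wh S\wh Rk)''=k'',\qquad \wh R\wh S\wh Rk=\wh Rk .
\end{equation}
The first identity follows from (\ref{fPi}), (\ref{fid}) and the form of the
last rows of $e$. It permits us to apply the second formula in (\ref{fid}) to
$\wh S\wh Rk-k$, which gives
$\wh R(\wh S\wh Rk-k)=A_0(e-I)(I+J)k=0$.

In particular, $\wh S\wh R$ maps $\cK$ into $\cK\cap\cH$. By (\ref{fKH}),
$X\iv VPV\iv X$ is a bounded projection onto $\cK\cap\cH$. The operator $S$ is
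the composition of $\wh S$, this projection, and $(\Lambda A_+)\iv$. Hence $S$
is bounded and $R(A)SR(A)=R(A)$. So the range is closed.

\emph{The kernel.} By (\ref{fid}) and (\ref{fRSR}), a function $k\in\cK$
satisfies $\wh Rk=0$ if and only if $k''=0$ and $A_0(I+J)k=0$. Send such a $k$
to
\[
\big([k],\,X(I+J)k\big)\in
\big(\cK/(\cK\cap\cH)\big)\oplus\{g\in L^p_J:A_0X\iv g=0\}.
\]
This map is injective by (\ref{fPi}). Given $([k],g)$ on the right side, note
that $(X\iv g)''=(eX\iv g)''=0$. The function $k_0=\Pi(X\iv g-(I+J)k)$ lies in
$\cH$ and satisfies $k_0''=-k''$, so it lies in $\cK\cap\cH$. Thus $k+k_0$ is a
preimage. Together with (\ref{fKH}), this proves (\ref{fker}).

\emph{The cokernel.} Send $f\in L^p_J$ to
\[
\big([\wh Sf],\,f-\wh R\wh Sf\big)\in
\big(\cH/(\cK\cap\cH)\big)\oplus\{g\in L^p_J:A_0\kr g=0\}.
\]
This is well defined since $A_0\kr(f-\wh R\wh Sf)=(I-e)A_0\kr f=0$. By
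(\ref{fRSR}), the kernel of this map is $\wh R\cK$, and $([k],g)$ is the image
of $\wh Rk+g$. This proves (\ref{fcok}).

Finally, the functions
\[
B\iv V=A_+\iv\diag(\Theta_1,I)\,O,\qquad V_0\iv V=O_0\iv\diag(I,\Theta_2)\,O
\]
belong to $H^\iy\cap GL^\iy$. Their inner factors have the same determinants as
$\Theta_1$ and $\Theta_2$, up to constants. This gives the dimensions of the
first summands. The subspaces $\ker A_0(t)=\ker e(t)$ and $\ker A_0\kr(t)$ are
even functions of $t$, of dimensions $n-\rank A(t)$ and $m-\rank A(t)$. This
gives the assertion about the second summands.
\end{proof}

The middle factors in \cite{E1,Sp} are diagonal. In Theorem \ref{t54} this
cannot be arranged in general.

\begin{proposition}\label{pdiag}
Let $\zeta_1\ne\zeta_2$ be points of $\T_+$, and put
\[
\theta_j(z)=\exp\frac{z+\zeta_j}{z-\zeta_j},\qquad
A=\begin{pmatrix}\theta_1^2&\theta_1\theta_2\\0&\theta_2\end{pmatrix}.
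\]
Then $R(A)$ is left invertible, but $A$ has no asymmetric factorization in
$L^p$ with diagonal $\Lambda$.
\end{proposition}
\begin{proof}
Since $PR(A)h=Ah$, the operator $PA\iv P$ is a left inverse. Suppose that
$\Lambda$ is diagonal, and put $Y=A_+\iv\diag(1,0)A_+$. Then
$F=AYA\iv=A_0\diag(1,0)A_0\iv$ is even, and $(1-t^2)Y\in H^1$ by (\ref{fint}).

The even function $F_{21}=\theta_2\theta_1^{-2}Y_{21}$ is locally of class
$H^1$ near both $\zeta_2$ and $\bar\zeta_2$. So $F_{21}(1/z)$ continues it
analytically across $\zeta_2$. Along the radius ending at $\zeta_2$ it decays
faster than any power. Hence $F_{21}=0$.

Now $Y$ is a triangular idempotent of trace one, so $Y_{22}-Y_{11}$ is a
constant $\pm1$, and $F_{12}=\theta_1(\theta_1\theta_2\iv Y_{12}\pm1)$. The
same argument at $\zeta_1$ gives $F_{12}=0$. This means that $\theta_1$ divides
$\theta_2$, which is false.
\end{proof}

\section{General Toeplitz + Hankel operators}

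The main result follows by combining Theorem \ref{t54} with the reduction in
Proposition \ref{p22}.

\begin{theorem}\label{tmain}
Let $1<p<\iy$, let $a,b\in L^\iy_{M\times N}$ be arbitrary, and define $A$ by
(\ref{fA}). For $L=T(a)+H(b):H^p_N\to H^p_M$ the following are equivalent:
\begin{itemize}
\item[(a)] $L$ has closed range;
\item[(b)] $L$ has a pseudoinverse;
\item[(c)] $A$ admits an asymmetric factorization
$A=A_0\diag(\Theta_1\iv,\Theta_2)A_+$ in $L^p$.
\end{itemize}
In that case
\begin{align*}
\dim\ker L&=\begin{cases}\deg\Theta_1&\text{if $\rank a=N$ almost everywhere},\\
\iy&\text{otherwise},\end{cases}\\
\dim\coker L&=\begin{cases}\deg\Theta_2&\text{if $\rank a=M$ almost everywhere},\\
\iy&\text{otherwise}.\end{cases}
\end{align*}
With $S$ from (\ref{fS}), the operator
\[
S_0=\big(I_N,\ 0\big)\,S\,(I+J)E\begin{pmatrix}I_M\\0\end{pmatrix}
\]
satisfies $LS_0L=L$, so that $S_0LS_0$ is a pseudoinverse of $L$.
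\end{theorem}
\begin{proof}
By Proposition \ref{p22}, $R(A)$ and $\diag(L,I)$ differ by invertible factors.
Also $m=2M$, $n=N+M$ and $\rank A=\rank a+M$. Theorem \ref{t54} now gives the
equivalence of (a) and (c), as well as the dimensions.

Assume (c), and let $L_1$ be the last factor in Proposition \ref{p22}. The
operator $S_1=L_1S(I+J)E$ satisfies $\diag(L,I)S_1\diag(L,I)=\diag(L,I)$, and
its upper left block is $S_0$. This proves (b). Finally, (b) implies (a).
\end{proof}

Let us see how the formulas of \cite[Thm.~6.2]{E1} arise as a special case. For
smooth square symbols with invertible $a$, that theorem starts from an
antisymmetric factorization
\[
\wt A\iv A=\wt B_+\iv\diag(\varrho_jt^{\varkappa_j})B_+,\qquad
B_+\in GH^\iy,\quad \varrho_j=\pm1 .
\]
Write $\varrho_j=(-1)^{\mu_j}$ and $\varkappa_j=2k_j+\mu_j-\nu_j$, where $k_j$
is an integer and $\mu_j,\nu_j\in\{0,1\}$. Order the $k_j$ increasingly and put
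\[
\Lambda=\diag(t^{k_j}),\qquad
A_+=\diag\big((1-t)^{\mu_j}(1+t)^{-\nu_j}\big)B_+ .
\]
Then $A_0=AA_+\iv\Lambda\iv$ is even. Up to a left factor in $GL^\iy$, the
function $\tau A_0$ is a diagonal matrix of Jacobi weights whose exponents are
$1/(2q)$ or $-1/(2p)$. These lie in $(-1/p,1/q)$, so $A_0$ is admissible. The
defect numbers are thus $-\sum_{k_j<0}k_j$ and $\sum_{k_j>0}k_j$. Here
$k_j=\varkappa_j/2$ for even $\varkappa_j$ and $k_j=(\varkappa_j+\varrho_j)/2$
for odd $\varkappa_j$, in agreement with \cite{E1}.

The theorem also has consequences whose statements do not involve a
factorization. The last one shows that, for singular scalar symbols, closed
range forces a form of the matching condition.

\begin{corollary}
Suppose that $T(a)+H(b)$ has closed range on $H^p$.
\begin{itemize}
\item[(a)] We have $\rank a(t)=\rank a(1/t)$, and the nonzero singular values
of $a$ are bounded away from zero.
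\item[(b)] For all $s$ near $p$, the operator has closed range on $H^s$, with
the same defect numbers.
\item[(c)] If $M=N=1$ and $a\notin GL^\iy$, then there are
$\alpha,\beta\in H^\iy$ with $\alpha\ne0$ and $\inf_\D(|\alpha|+|\beta|)>0$
such that $b_1=b+\wt\beta/\wt\alpha$ satisfies $a\wt a=b_1\wt b_1$.
\end{itemize}
\end{corollary}
\begin{proof}
We use the factorization constructed in the proof of Theorem \ref{t54}.

(a) The rank of $A$ equals that of the even function $A_0\kr$. The bounded
function $A'=B\iv XA_0\kr$ satisfies $AA'A=A$. Since $A$ and $\diag(a,I)$
differ by factors in $GL^\iy$, there is a bounded $a'$ with $aa'a=a$.

(b) By Shneiberg's theorem \cite{Sh}, an operator which is bounded on all
$L^s$, $1<s<\iy$, and invertible on $L^p$ is invertible on $L^s$ for $s$ near
$p$. Apply this to $PR(G)P+Q$. The inverses of $R(G)$ agree on bounded
functions, so the function $X$ in (\ref{fPhi}) does not depend on $s$. By
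Proposition \ref{p32}, the same factorization is valid in $L^s$.

(c) By (a), $a$ and $\wt a$ vanish on a common set of positive measure. Hence
$r\neq0$ by Lemma \ref{l21}(b). On this set the images of $A(t)$ and $A(1/t)$
are different coordinate axes, whereas $C_1$ is even. Hence $r\ne2$, and so
$r=1$. Let $(\alpha,\beta)^T$ be the first column of $U$. The column
$A_1=E(a\alpha,\wt b\alpha+\beta)^T$ is a scalar multiple of $C_1$. Therefore
$\det(A_1,\wt A_1)=0$, which reads
\[
a\wt a\,\alpha\wt\alpha=(\wt b\alpha+\beta)(b\wt\alpha+\wt\beta).
\]
This identity excludes $\alpha=0$ and proves the assertion.
\end{proof}

\section{More general operators and spaces}

Let $w$ be an even scalar weight with $[w]_p<\iy$ on $\T$. Denote by $L^p(w)$
the space with norm $\|wf\|_p$, and put $H^p(w)=PL^p(w)$.

\begin{theorem}\label{talg}
Let $L$ be a finite sum of finite products of Toeplitz and Hankel operators
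with bounded matrix symbols, acting on $H^p(w)$. Alternatively, let $L$ be a
finite sum of finite products of $P$, $J$ and bounded matrix functions, acting
on $L^p(w)$. Then $L$ has closed range if and only if it has a pseudoinverse.
\end{theorem}
\begin{proof}
The isomorphism $f\mapsto(Pf,PJf)$ turns $P$ and $J$ into constant matrices,
and it turns a function $a$ into
\[
\begin{pmatrix}T(a)&H(a)\\ H(\wt a)&T(\wt a)\end{pmatrix}.
\]
So it suffices to treat the first case.

We use linear dilation \cite{Kr}. By forming a block row, block diagonal
operators and a block column, write $L=L_1\cdots L_k$ with rectangular block
Toeplitz + Hankel operators $L_j$. Consider the operator matrix with
$L_1,\dots,L_k$ on the diagonal, $-I$ directly below it, and zeros elsewhere.
It is a single operator $T(a)+H(b)$, and invertible row and column operations
transform it into $\diag(L,I,\dots,I)$.

Proposition \ref{p22} holds in the weighted spaces with the same proof. Let $o$
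be outer with $|o|=w$. Then $H^p(w)=o\iv H^p$ and $wR(A)o\iv=R(Aw/o)$. Now
apply Theorem \ref{t54} to $Aw/o$.
\end{proof}

The proof also shows that the closed range criterion, the defect numbers and a
pseudoinverse of $L$ are given by Theorem \ref{t54} for the explicit symbol
$Aw/o$.

One might expect the same equivalence on every reflexive Banach function space
on which $P$ and $J$ are bounded. It fails already for the intersection of two
of the spaces in Theorem \ref{talg}.

\begin{theorem}\label{tcounter}
On $H^{3/2}(|1-t|^{-1/3})\cap H^3(|1-t|^{1/3})$ there is a Toeplitz operator
with a scalar unimodular symbol which is bounded below and has no
pseudoinverse.
\end{theorem}
\begin{proof}
The map $f\mapsto(x+i)\iv f\big((x-i)/(x+i)\big)$ identifies this space with
the space $\cH=H^{3/2}\cap H^3$ of the upper half plane, and it preserves the
class of Toeplitz operators. Give $\cH$ the norm $\max(\|f\|_{3/2},\|f\|_3)$.
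Put $z=e^{2\pi ix}$ and $a=(1-z)/|1-z|$.

By the half plane version of (E) and (F), $T(\bar h/h)$ is invertible on $H^p$
whenever $h$ is outer and $[h]_p<\iy$ on $\R$. The choice $h=(1-z)^{-1/2}$
shows that $T(a)$ is invertible on $H^{3/2}$. The choice $h=(1-z)^{1/2}$ shows
that $T(\bar a)$ is invertible on $H^3$. Since $a=-\bar az$, the operator
$T(a)=-T(\bar a)T(z)$ is bounded below on $H^3$ but is not onto. In particular,
$T(a)$ is bounded below on $\cH$.

A pseudoinverse on $\cH$ would be a left inverse $S$. Let $U$ be translation by
$1$, which commutes with $T(a)$. Since $\cH$ is reflexive, the averages
$k\iv\sum_{j=1}^kU^{-j}SU^j$ have a cluster point in the weak operator
topology. We may therefore assume that $S$ commutes with $U$.

Let $f\in\cH$. Apply $S$ to $\sum_{j=1}^kU^{jl}f$ and let $l\to\iy$. The
translates become asymptotically disjoint, and we obtain
\[
k^{2/3}\|Sf\|_{3/2}\le\|S\|\max\big(k^{2/3}\|f\|_{3/2},\,k^{1/3}\|f\|_3\big).
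\]
Letting $k\to\iy$ shows that $S$ extends boundedly to $H^{3/2}$. There it must
be the two-sided inverse of $T(a)$. So $T(a)Sf=f$ for all $f\in\cH$. The closed
range of $T(a)$ on $H^3$ then contains the dense subspace $\cH$, which is a
contradiction.
\end{proof}

\end{document}
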